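\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\bp}{\mathbf p}
\begin{document}

\title{Decay law and proper time:\\ a uniform bound for all states, boosts and times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the non-decay probability of an unstable particle which is prepared in one inertial frame and measured in another. We prove that it equals $\langle P_0(\hat\tau)\rangle$ up to an explicit error. Here $P_0$ is the decay law at rest, exponential or not, and $\hat\tau$ is a self-adjoint operator, the proper time between preparation and measurement. The error bound depends only on the mass distribution: it is the same for every wave packet, every boost and every time. For a spinless Breit--Wigner resonance whose threshold lies at least $2\Gamma$ below the mass $M$, the bound is smaller than $5\Gamma/M$. The order $\Gamma/M$ is optimal, even if $P_0$ is replaced by any other continuous function of $\hat\tau$. We extend the result to any spin and to the velocity wave packets studied numerically by Giacosa. For the latter we obtain the whole decay curve in closed form in the narrow-width limit.
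\end{abstract}

\section{Introduction}

Fast unstable particles live longer, and this is one of the classic tests of special relativity \cite{bailey}. In quantum theory, however, such a particle is not a pointlike clock. It has a mass distribution $d_S(m)$, which fixes its decay law at rest,
\begin{equation}
P_0(\tau)=|a_0(\tau)|^2,\qquad a_0(\tau)=\int_0^\infty dm\,d_S(m)\,e^{-im\tau}. \label{rest}
\end{equation}
It is also spread out in space. Suppose that Alice prepares the particle and that Bob, who moves relative to her, checks at his time $t$ whether it is still there. How well does $P_0$ predict his result?

For a particle of definite momentum, the Einstein formula $P_0(t/\gamma)$ is known not to be exact \cite{stef96,khalfin,shirokov,urbanowski}. Giacosa \cite{giacosa} computed the width of the Breit--Wigner pole term and located its largest deviation from $\Gamma/\gamma$. Later work gave approximate scaling laws at late and intermediate times \cite{giraldi}, and expansions for the short-time, exponential and long-time regions \cite{ramirez}.

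For boosts the situation is more delicate, since a boost does not preserve the space of undecayed states \cite{exner,stef06}. Exact integral expressions are available \cite{stef06,fleming11,giacosa}, as are exact mean lifetimes \cite{fleming11}. Time dilatation has been recovered approximately for suitable packets \cite{exner,alavi}. Giacosa \cite{giacosa} found numerically that a packet of velocity eigenstates is partly decayed at $t=0$ and approaches the Einstein curve after a transient. The work closest to ours is that of Gavassino and Giacosa \cite{gg}. They traced decay by boost to the relativity of simultaneity, and derived an approximate formula for a boosted Gaussian packet at $t=0$. They also put the size of the corrections to time dilatation at $O(\Gamma/M)$.

To our knowledge, no earlier work gives a decay law for general states and observers together with a proved error bound. We show that
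\begin{equation}
\big|P_{nd}(t)-\langle B|P_0(\hat\tau)|B\rangle\big|\le 4\varepsilon ,
\qquad
\hat\tau=\frac12\Big\{\frac{M}{E'},\,t-\gamma v\hat x_1\Big\}. \label{main}
\end{equation}
Here $B$ is any undecayed state prepared by Alice, $v$ is the velocity of the boost, $\hat x_1$ is the position along it, and $E'$ is the energy in Bob's frame of a stable particle of mass $M$. The number $\varepsilon$, defined in Eq.~(\ref{eps}), depends only on $d_S$ and $M$. No assumption is made on the shape, size or momentum of the packet.

We proceed in four steps. In Sec.~2 we treat a definite momentum and find upper and lower bounds of the same order. In Sec.~3 we construct $\hat\tau$ and state the operator inequality behind Eq.~(\ref{main}). In Sec.~4 we prove this inequality and show that its order is optimal. In Sec.~5 we include velocity packets and spin. Conclusions are in Sec.~6.

\section{Definite momentum: a bound at all times}

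Let $d_S$ be a probability density supported in $[m_0,\infty)$, with $m_0\geq0$, and let $M>m_0$ be a reference mass. The relevant function turns out to be
\begin{equation}
w(m)=(m-M)^2d_S(m).
\end{equation}
We write $\TV(f)$ for the total variation of a function $f$ on the whole real line, jumps included. Our standard example is the Breit--Wigner (BW) distribution with a threshold,
\begin{equation}
d_S(m)=\frac{N\Gamma}{2\pi}\,\frac{\theta(m-m_0)}{(m-M)^2+\Gamma^2/4},\qquad
\frac1N=1-\frac1\pi\arctan\frac{\Gamma}{2(M-m_0)}. \label{bw}
\end{equation}
In this case $w\le N\Gamma/2\pi$, and $w$ is monotonic on $[m_0,M]$ and on $[M,\infty)$.

Put $E_m=\sqrt{m^2+p^2}$, $\gamma_p=E_M/M$ and $u_p=p/E_M$, with $p\ge0$. The survival probability at momentum $p$ is $P_p(t)=|\int dm\,d_S\,e^{-iE_mt}|^2$ \cite{stef96,khalfin,shirokov}. In terms of $\tau=t/\gamma_p$ it reads
\begin{equation}
P_p(\gamma_p\tau)=\Pi_p(\tau)\equiv\Big|\int dm\,d_S(m)\,e^{-iz_p(m)\tau}\Big|^2,\qquad z_p(m)=\gamma_p(E_m-E_M).
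\end{equation}
We have $z_0=m-M$ and $\Pi_0=P_0$. We also allow $p=\infty$, with $z_\infty=(m^2-M^2)/2M$.

We need an elementary inequality, which will be used again in Sec.~4. Let $J\ni M$ be a closed interval, and let $f$ be a function of bounded variation which vanishes outside $J$. Let $z(m)$ be continuous and strictly increasing on $J$, unbounded if $J$ is, with $z(M)=0$ and $|1/z(m)-1/(m-M)|\le\kappa$. Define $\tilde f$ by $\tilde f(z(m))=f(m)$, and $\tilde f=0$ outside $z(J)$. Then
\begin{equation}
\int\frac{d\zeta}{\zeta^2}\,\big|\tilde f(\zeta)-f(M+\zeta)\big|\le\kappa\,\TV(f). \label{step}
\end{equation}
Indeed, for almost every $\zeta$,
\[
\tilde f(\zeta)-f(M+\zeta)=\int df(m)\,\big[\theta(\zeta-z(m))-\theta(\zeta-(m-M))\big].
\]
The bracket is nonzero only for $\zeta$ between $z(m)$ and $m-M$. These two numbers have the same sign, so the integral of $\zeta^{-2}$ between them is at most $\kappa$.

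For finite $p$, direct calculation gives
\begin{equation}
\frac1{m-M}-\frac1{z_p(m)}=k(m)\equiv\frac{u_p^2}{m+ME_m/E_M}.
\end{equation}
The function $k$ is nonnegative and decreasing. Since $E_{m_0}/E_M\ge\max(m_0/M,u_p)$, we have $k(m_0)\le\min(u_p^2/2m_0,\,u_p/M)$.

Assume that $\TV(w)<\infty$. The variable $z=z_p(m)$ has the probability density $\tilde w(z)(z^{-2}-dk/dz)$, while $m-M$ has the density $w(M+z)/z^2$. By Eq.~(\ref{step}), the $L^1$ distance between the two is at most $k(m_0)[\TV(w)+\sup w]$. Their Fourier transforms differ by no more than this, and both have modulus at most one. Hence, for all $p$ and $t$,
\begin{equation}
\big|P_p(t)-P_0(t/\gamma_p)\big|\le 2\min\Big(\frac{u_p^2}{2m_0},\frac{u_p}{M}\Big)\big[\TV(w)+\sup w\big]. \label{fixedp}
\end{equation}
For Eq.~(\ref{bw}) the last bracket is at most $2N\Gamma/\pi$.

This first-order deviation does occur. Take Eq.~(\ref{bw}) and let $\Gamma\to0$ at fixed $M,m_0,p,\tau$. Then $\int dm\,d_S\,|1-e^{-iz_p\tau}|=O(\Gamma\ln\Gamma^{-1})$, whose square is $o(\Gamma)$. Dominated convergence gives
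\begin{equation}
\Pi_p(\tau)=1-\frac{\Gamma}{\pi}\,j_p(\tau)+o(\Gamma),\qquad
j_p(\tau)=\int_{m_0}^\infty dm\,\frac{1-\cos z_p\tau}{(m-M)^2}.
\end{equation}
For finite $p$, substitute $m-M=s/\tau$ and use $|z_p|\le\gamma_p|m-M|$. This shows that $j_p(\tau)/\tau\to\pi\gamma_p/2$ as $\tau\to0^+$. For $p=\infty$, the range $1\le z_\infty\tau\le2$ alone contributes a positive amount of order $\sqrt{\tau/M}$. Thus $j_p\not\equiv j_0$ whenever $0<p\le\infty$, and for all sufficiently small $\Gamma$
\begin{equation}
\sup_\tau|\Pi_p(\tau)-P_0(\tau)|\ge c\,\frac{\Gamma}{M},\qquad c=c(p/M,m_0/M)>0. \label{lower}
\end{equation}
The pole width of Ref.~\cite{giacosa} differs from $\Gamma/\gamma_p$ only at relative order $(\Gamma/M)^2$. The pole width therefore misses the leading deviation of the full decay law.

\section{Wave packets, boosts and the proper-time operator}

We work in three space dimensions, at first without spin. The one-dimensional case follows by dropping the transverse momentum $\bp_\perp$. As in Refs.~\cite{stef06,fleming11,giacosa}, the undecayed states are spanned by
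\[
|S,\bp\rangle=\int dm\,a_S(m)|m,\bp\rangle,\qquad |a_S|^2=d_S,
\]
where $\langle m,\bp|m',\bp'\rangle=\delta(m-m')\delta^3(\bp-\bp')$. Alice prepares $\int d^3p\,B(\bp)|S,\bp\rangle$ with $\|B\|=1$.

Rotations and space translations preserve the undecayed subspace. It is therefore enough to consider a boost along the first axis, with $0\le v<1$ and $\gamma=(1-v^2)^{-1/2}$, followed by evolution for a time $t\in\mathbb R$. On the component of mass $m$ they act as the unitary operator $V_m=e^{-iE't}U_m$, where
\begin{equation}
(U_mB)(\bp')=\sqrt{E/E'}\,B(\bp),\qquad p_1'=\gamma(p_1+vE),\qquad E'=\gamma(E+vp_1),
\end{equation}
$E=\sqrt{m^2+\bp^2}$ and $\bp'_\perp=\bp_\perp$. Projecting on Bob's undecayed states gives the non-decay probability of Ref.~\cite{giacosa},
\begin{equation}
P_{nd}(t)=\|AB\|^2,\qquad A=\int dm\,d_S(m)\,V_m . \label{pnd}
\end{equation}

Consider a classical particle of mass $M$ which is at $x_1$ at Alice's time zero. After a proper time $\tau$, Bob's time coordinate on its world line is $t=\gamma vx_1+\tau E'/M$. Solving for $\tau$ and symmetrizing gives the operator in Eq.~(\ref{main}), with $\hat x_1=i\partial/\partial p_1$ and $E'$ taken at $m=M$. That proper time is conjugate to mass is an old idea (see, e.g., Ref.~\cite{greenberger}). Our task is to control the error which this idea entails.

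For $v=0$, $\hat\tau$ is multiplication by $tM/E$. For $v>0$ and fixed $\bp_\perp$, introduce the coordinate
\begin{equation}
y=\frac{1}{M\gamma v}\int_0^{p_1}dp_1\,E'\big|_{m=M}. \label{y}
\end{equation}
It ranges over $\mathbb R$, because $E'\geq M$. The map
\begin{equation}
(YB)(y,\bp_\perp)=\Big(\frac{\partial p_1}{\partial y}\Big)^{1/2}e^{itp_1/(\gamma v)}B(\bp)
\end{equation}
is unitary, and $\hat\tau=Y^{-1}(-i\partial_y)Y$. We take this as the definition of $\hat\tau$ as a self-adjoint operator. Its distribution is then a single Fourier transform:
\begin{gather}
\langle B|P_0(\hat\tau)|B\rangle=\int_{-\infty}^{\infty}d\tau\,P_0(\tau)\,W_t(\tau),\label{W}\\
W_t(\tau)=\int d^2p_\perp\Big|\int\frac{dy}{\sqrt{2\pi}}\,e^{-i\tau y}(YB)(y,\bp_\perp)\Big|^2 .\nonumber
\end{gather}
Negative values of $\tau$ occur because the two planes of simultaneity cross. Note that $P_0$ is even. For every $v\geq 0$, the operator $e^{-is\hat\tau}$ transports $B$ along the flow $dp_1/ds=\gamma vM/E'$, with the square root of the Jacobian and the phase $\exp(-it\int ds\,M/E')$.

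Let $I=[Me^{-1/2},Me^{1/2}]$, let $w_I$ equal $w$ on $I$ and zero elsewhere, and define
\begin{equation}
\varepsilon=\frac{\TV(w_I)}{M}+\int_{m\notin I}dm\,d_S(m). \label{eps}
\end{equation}
Our main result is the following. \emph{For every mass distribution, every $M>0$, every $v\in[0,1)$ and every $t\in\mathbb R$,}
\begin{equation}
\big\|A-V_M\,e^{iM\hat\tau}a_0(\hat\tau)\big\|\le2\varepsilon . \label{op}
\end{equation}
Both operators have norm at most one, and $V_Me^{iM\hat\tau}$ is unitary. Hence Eq.~(\ref{op}) implies Eq.~(\ref{main}) for every $B$.

For the distribution (\ref{bw}), $\TV(w_I)\le2N\Gamma/\pi$, and the weight outside $I$ is at most $N\Gamma/[\pi M(e^{1/2}-1)]$. Thus $\varepsilon\le1.13\,N\Gamma/M$. If $M-m_0\ge2\Gamma$, then $N<1.09$ and
\begin{equation}
\big|P_{nd}(t)-\langle B|P_0(\hat\tau)|B\rangle\big|<5\,\frac{\Gamma}{M}. \label{five}
\end{equation}
Multiplying Eq.~(\ref{bw}) by a fixed form factor of bounded variation, continuous and positive at $M$, and renormalizing leaves $\varepsilon=O(\Gamma/M)$.

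\section{Proof of the bound and optimality of its order}

We set $M=1$ and $\lambda=\ln m$. We shall prove that, for every integrable $f$ which vanishes outside $I$,
\begin{equation}
\Big\|\int dm\,f(m)\big[V_M^{-1}V_m-e^{-i(m-1)\hat\tau}\big]\Big\|\le2\,\TV(w_f),\qquad w_f=(m-1)^2f. \label{key}
\end{equation}
Equation (\ref{op}) follows by taking $f=d_S$ on $I$ and bounding the bracket by $2$ outside $I$.

We may assume that $\TV(w_f)<\infty$. We may also assume that $v>0$. Indeed, $V_m$ and $e^{-is\hat\tau}$ are strongly continuous at $v=0$, the latter by the flow formula of Sec.~3, and a norm bound survives strong limits. Finally we fix $\bp_\perp$, which all the operators conserve. No estimate below depends on it.

\paragraph{Removing the time.}
The Lorentz transformation gives $E'=p_1'/v-p_1/(\gamma v)$ for every mass. In terms of multiplication operators,
\[
V_m=e^{-itp_1/v}\,U_m\,e^{itp_1/(\gamma v)}.
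\]
It follows that $G_m=YV_M^{-1}V_mY^{-1}$ does not depend on $t$. It is simply $U_M^{-1}U_m$ written in the coordinate $y$. This exchange of a time translation for space translations also underlies the argument of Ref.~\cite{gg}.

\paragraph{The kernel.}
A future timelike four-momentum $X$ is determined by its two components $p_1$ and $p_1'$, a fact used by Fleming \cite{fleming09}. Call the line of fixed $p_1$ through $X$ its $A$-line, and the line of fixed $p_1'$ its $B$-line. They meet the shell $m=1$ at points $X_A$ and $X_B$. Let $y$ and $y'$ be the coordinates (\ref{y}) of these two points, and put $z=y'-y$. The mass of $X$ is then a function $m(y,y')$, defined on an open set, and $z=0$ when $m=1$.

Along the two lines, and along the shell, we have
\begin{align*}
A\text{-line:}&\quad dE=m\,dm/E,\qquad dE'=\gamma\,dE,\qquad dp_1'=\gamma v\,dE,\\
B\text{-line:}&\quad dE'=m\,dm/E',\qquad dE=\gamma\,dE',\qquad dp_1=-\gamma v\,dE',\\
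\text{shell:}&\quad \gamma v\,dy=E'dp_1=E\,dp_1'.
\end{align*}
Define
\begin{equation}
h(X)=1-\frac{\gamma m^2}{EE'},\qquad F_A(X)=\int_{X_A}^Xh\,d\lambda,\qquad F_B(X)=\int_{X_B}^Xh\,d\lambda,
\end{equation}
with the integrals taken along the respective lines. Then $d\ln(m/E')=h\,d\lambda$ on an $A$-line, and $d\ln(m/E)=h\,d\lambda$ on a $B$-line. Consequently
\begin{equation}
\Big(\frac{\partial z}{\partial m}\Big)_{y}=\frac{m}{E}\,E(X_B)=e^{F_B},\qquad
\Big(\frac{\partial z}{\partial m}\Big)_{y'}=\frac{m}{E'}\,E'(X_A)=e^{F_A}. \label{dz}
\end{equation}
At fixed $m$ this gives $\partial y/\partial y'=e^{F_A-F_B}$, so that
\begin{equation}
(G_m\psi)(y')=e^{(F_A-F_B)/2}\,\psi(y'-z). \label{G}
\end{equation}
Change the integration variable from $m$ to $y$ at fixed $y'$. The operator $\int dm\,fG_m$ then has the kernel
\begin{equation}
K=\frac{w_f(m)\,r}{z^2},\qquad r=e^{-(F_A+F_B)/2}\,\frac{z^2}{(m-1)^2}. \label{K}
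\end{equation}
Where $m(y,y')$ is undefined we set $w_f(m)$ and $K$ to zero. The second operator in Eq.~(\ref{key}) is a convolution in $y$, with kernel $K_0=w_f(1+z)/z^2$.

\paragraph{Two estimates on $h$.}
Let $\mathbf u_A$ and $\mathbf u_B$ be the velocities of Alice and Bob in the rest frame of $X$. Their Lorentz factors are $E/m$ and $E'/m$, and the scalar product of their four-velocities is $\gamma$. Hence $h=\mathbf u_A\cdot\mathbf u_B$.

On a $B$-line, differentiation of $\ln(1-h)$ gives
\[
\frac{dh}{d\lambda}=-(1-h)(h+u_B^2).
\]
Since $|h|\le u_B<1$, we have $-\frac14\le h+u_B^2\le1+h$. The product $(1-h)(h+u_B^2)$ therefore lies in $[-\frac12,1]$. On an $A$-line the same holds with $u_A$. Thus, on both families of lines,
\begin{equation}
|h|\le1,\qquad |dh/d\lambda|\le1 . \label{h}
\end{equation}
These bounds do not involve $v$ or the momentum, which is why the final result is uniform.

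By the first bound, both derivatives in Eq.~(\ref{dz}) lie between $m$ and $1/m$. Integrating from $m=1$ gives
\begin{equation}
\ln m\le z\le\frac{m^2-1}{2},\qquad\text{hence}\qquad\Big|\frac1z-\frac1{m-1}\Big|\le1. \label{z}
\end{equation}
For the last inequality we used $\frac1{m-1}-\frac2{m^2-1}=\frac1{m+1}$ and $\ln m\ge(m-1)/m$.

The second bound controls $r$. Put $h_0=h(X)$. Both lines end at $X$, so
\begin{equation}
|F_A-h_0\lambda|\le\lambda^2/2,\qquad|F_B-h_0\lambda|\le\lambda^2/2. \label{F}
\end{equation}
Let $X_s$ be the point of mass $e^s$ on the $A$-line of $X$, with $s$ between $0$ and $\lambda$. Apply Eq.~(\ref{F}) at $X_s$ and use $|h(X_s)-h_0|\le|\lambda|-|s|$. This gives
\[
|F_B(X_s)-h_0s|\le\frac{s^2}2+|s|\,(|\lambda|-|s|)\le\frac{\lambda^2}2 .
\]
By Eq.~(\ref{dz}), $z=\int_0^\lambda ds\,e^{s+F_B(X_s)}$. With $S(x)=\sinh x/x$ we conclude that
\begin{equation}
\frac{z}{m-1}=e^{\vartheta+h_0\lambda/2}\,\frac{S\big((1+h_0)\lambda/2\big)}{S(\lambda/2)},\qquad|\vartheta|\le\frac{\lambda^2}2 . \label{ratio}
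\end{equation}
The last quotient lies between $1/S(\lambda/2)$ and $\cosh(\lambda/2)$. Since $S(x)\le\cosh x\le e^{x^2/2}$, its logarithm is at most $\lambda^2/8$ in modulus.

Insert Eqs.~(\ref{F}) and (\ref{ratio}) into Eq.~(\ref{K}). The terms linear in $\lambda$ cancel, leaving $|\ln r|\le(\frac12+1+\frac14)\lambda^2$. For $m\in I$, that is $|\lambda|\le\frac12$, convexity gives
\begin{equation}
|r-1|\le4(e^{7/16}-1)\lambda^2\le2.2\,\lambda^2 . \label{r}
\end{equation}

\paragraph{The norm.}
We use Schur's test: if all row and column integrals of the modulus of a kernel are at most $C$, the operator has norm at most $C$. Write
\begin{equation}
K-K_0=\frac{w_f(m)-w_f(1+z)}{z^2}+w_f(m)\,\frac{r-1}{z^2}. \label{split}
\end{equation}
Fix either $y$ or $y'$ and integrate over $z$. In both cases $z$ is an increasing function of $m$. By Eqs.~(\ref{step}) and (\ref{z}), the first term contributes at most $\TV(w_f)$.

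For the second term we treat the two halves of $I$ separately.
\begin{itemize}
\item For $1<m\le e^{1/2}$ we have $\lambda\le z\le(e-1)/2$. Hence $\int dz\,|r-1|/z^2\le1.1(e-1)$.
\item For $e^{-1/2}\le m<1$ we have $|z|\ge(1-m^2)/2\ge m|\lambda|$ and $dz\le dm/m$. The same integral is at most $2.2\int dm\,m^{-3}=1.1(e-1)$.
\end{itemize}
The one-sided limits of $w_f$ at $m=1$ exist, and they vanish because $f$ is integrable. Since $w_f$ also vanishes outside $I$,
\begin{equation}
\sup_{m<1}|w_f|+\sup_{m>1}|w_f|\le\tfrac12\TV(w_f). \label{sup}
\end{equation}
The second term in Eq.~(\ref{split}) thus contributes at most $0.55(e-1)\TV(w_f)\le\TV(w_f)$. This proves Eq.~(\ref{key}), and with it Eqs.~(\ref{op}) and (\ref{main}).

\paragraph{Optimality.}
Consider the BW distribution with $m_0/M$ fixed and $\Gamma$ small. Suppose that $P_0$ in Eq.~(\ref{main}) is replaced by any bounded continuous function $F$. Take $v=0$, and concentrate $B$ first near zero momentum and then near a momentum $p\ne0$, choosing $t$ so that the proper time is $\tau$ in both cases. The errors approach $|P_0(\tau)-F(\tau)|$ and $|\Pi_p(\tau)-F(\tau)|$. By Eq.~(\ref{lower}), for a suitable $\tau$ one of them is at least $c\Gamma/2M$.

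The order of Eq.~(\ref{main}) is also attained for each fixed $v>0$ and each $t$. Indeed, $1-h\le\gamma m^2/\bp_\perp^2$. As $|\bp_\perp|\to\infty$, Eqs.~(\ref{dz}) and (\ref{G}) show that $G_m$ tends strongly to the translation by $z_\infty(m)$. Take $YB=\psi(y)\chi(\bp_\perp)$, with $\chi$ supported at larger and larger $|\bp_\perp|$. Then $P_{nd}\to\int d\tau\,|\hat\psi(\tau)|^2\,\Pi_\infty(\tau)$, where $\hat\psi$ is the Fourier transform of $\psi$. Since $\psi$ is arbitrary, the supremum over $B$ of the error is at least $\sup_\tau|\Pi_\infty-P_0|\ge c\Gamma/M$.

\section{Packets in velocity, and spin}

In both of these cases the wave function depends on the mass. Let Alice's state be $a_S(m)B_m(\bp)$ with $\|B_m\|=1$, so that $P_{nd}=\|\int dm\,d_SV_mB_m\|^2$. With $\lambda=\ln(m/M)$, assume that on $I$
\begin{equation}
\|B_m-B_M-\lambda\dot B\|\le b_2\lambda^2/2,\qquad\|\dot B\|\le b_1 .
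\end{equation}
Then, for all $v$ and $t$,
\begin{equation}
\big|P_{nd}(t)-\langle B_M|P_0(\hat\tau)|B_M\rangle\big|\le4\varepsilon+b_1(3\varepsilon+2\varepsilon')+\frac{b_2}{4}\,\varepsilon, \label{general}
\end{equation}
where $\varepsilon'=\sup_\tau|\int_Idm\,d_S\,\lambda\,e^{-im\tau}|$.

To prove this, set $M=1$ and compare $\int dm\,d_SV_mB_m$ with $V_Me^{i\hat\tau}a_0(\hat\tau)B_M$. There are three contributions.
\begin{itemize}
\item The masses outside $I$ and the term $B_M$ on $I$ give $2\varepsilon$, as before.
\item For the term $\lambda\dot B$, apply Eq.~(\ref{key}) with $f=\lambda d_S$ on $I$. By Eq.~(\ref{sup}),
\[
\TV(\lambda w_I)\le\tfrac12\TV(w_I)+\int_Iw\,d\lambda\le\tfrac34\TV(w_I).
\]
This term therefore gives at most $b_1(\varepsilon'+\frac32\varepsilon)$.
\item Since $\lambda^2\le(m-1)^2/m$, we have $\int_Idm\,d_S\lambda^2\le\int_Iw\,d\lambda\le\varepsilon/4$. The remainder gives at most $b_2\varepsilon/8$.
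\end{itemize}
Passing to squared norms costs a factor of two and yields Eq.~(\ref{general}).

For the BW distribution with $m_0/M$ fixed, $\varepsilon'=O(\Gamma/M)$ as well. Put $x=m-M$. Replacing $\lambda$ by $x/M$ and restricting to a fixed symmetric range $|x|\le x_0$ inside $I\cap[m_0,\infty)$ both cost $O(\Gamma/M)$. What remains is
\[
\frac{N\Gamma}{\pi M}\Big|\int_0^{x_0}dx\,\frac{x^2}{x^2+\Gamma^2/4}\,\frac{\sin x\tau}{x}\Big|\le\frac{2N\Gamma}{\pi M},
\]
by the second mean value theorem and $|\int_a^bds\,\sin s/s|<2$ for $0\le a<b$.

\paragraph{Velocity packets.}
In one dimension, Ref.~\cite{giacosa} considers superpositions of velocity eigenstates with a normalized amplitude $C(u)$, $|u|<1$. In terms of the rapidity $\alpha=\operatorname{arsinh}(p/m)$, the wave function of such a state is
\[
a_S(m)\,E^{-1/2}\phi(\alpha),\qquad \phi(\alpha)=C(\tanh\alpha)/\cosh\alpha .
\]
Boosts translate $\phi$. The packet is therefore the boost, with any chosen velocity $v=\tanh\eta$, of the state with
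\begin{equation}
B_m(p)=E^{-1/2}\phi(\alpha+\eta)=(e^{-\lambda D}B_M)(p),\qquad D=p\,\partial_p+\tfrac12 .
\end{equation}
The group $e^{-\lambda D}$ is unitary. So Eq.~(\ref{general}) holds with $b_1=\|DB_M\|$ and $b_2=\|D^2B_M\|$.

Now take the Gaussian $C(u)\propto e^{-(u-v)^2/4\sigma_v^2}$ of Ref.~\cite{giacosa}, with $0<v<1$. Acting on $C$, the operator $D$ becomes
\[
g\,\partial_u+\tfrac12g',\qquad g(u)=\frac{(u-v)(1-u^2)}{1-uv}.
\]
The function $g$ is smooth on $[-1,1]$ and vanishes at $v$ and at $\pm1$. Hence $DC/C$ and $D^2C/C$ are polynomials in $(u-v)/\sigma_v$ with bounded coefficients, and $b_1,b_2$ are bounded for $0<\sigma_v\le1$. For the BW distribution, Eq.~(\ref{W}) thus gives the decay law of these packets with an error $O(\Gamma/M)$, uniformly in $t$ and $\sigma_v$.

A closed form emerges in the narrow-width limit. Let $M\to\infty$ with $\Gamma$, $v$, $t$, $m_0/M$ and $\sigma_p=M\gamma^2\sigma_v$ fixed. Three things happen.
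\begin{itemize}
\item $B_M$ converges pointwise, and hence in norm, to the normalized Gaussian of momentum spread $\sigma_p$. Its position spread is $1/(2\sigma_p)$.
\item $M/E'\to1/\gamma$ locally uniformly, together with its derivative. By the flow formula, $e^{-is\hat\tau}\to e^{-is(t/\gamma-v\hat x)}$ strongly.
\item $P_0(\tau)\to e^{-\Gamma|\tau|}$ uniformly, since Eq.~(\ref{bw}) is at $L^1$ distance $2(1-1/N)$ from the full Lorentzian.
\end{itemize}
The right-hand side of Eq.~(\ref{general}) tends to zero. The limit of $P_{nd}$ is therefore the average of $e^{-\Gamma|\tau|}$ over a Gaussian with mean $t/\gamma$ and standard deviation $\sigma_\tau=v/(2M\gamma^2\sigma_v)$:
\begin{equation}
P_{nd}(t)\to\frac12\,e^{\Gamma^2\sigma_\tau^2/2}\sum_\pm e^{\pm\Gamma t/\gamma}\,
\operatorname{erfc}\Big(\frac{\Gamma\sigma_\tau^2\pm t/\gamma}{\sqrt2\,\sigma_\tau}\Big). \label{erfc}
\end{equation}
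At $t=0$ this is $e^{a^2}\operatorname{erfc}a$ with $a=\Gamma\sigma_\tau/\sqrt2$, the expression obtained by Gavassino and Giacosa \cite{gg} for a boosted momentum packet. The example of Ref.~\cite{giacosa} has $v=1/2$, $M=10$, $\Gamma=0.1$ and $\sigma_v=0.015$. Then $\sigma_\tau=1.25$, and Eq.~(\ref{erfc}) gives $0.91$ at $t=0$. The value reported there is $0.9$.

The curve (\ref{erfc}) is smooth and even in $t$, although the limiting law at rest is a pure exponential. Its flat start comes entirely from the spread of proper times. At late times it behaves as $e^{\Gamma^2\sigma_\tau^2/2}e^{-\Gamma t/\gamma}$, which exceeds the Einstein curve by a constant factor.

\paragraph{Spin.}
For spin $j$, with the undecayed states defined in the canonical spin basis, $V_m$ is replaced by $V_m\mathcal D_m$. Here $\mathcal D_m(\bp)$ is the Wigner rotation \cite{wigner}. Its axis does not depend on $m$, and its angle is given by the standard formula
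\[
\varphi=2\arg(1+\xi),\qquad\xi=\frac{\gamma v}{\gamma+1}\,\frac{p_1+i|\bp_\perp|}{E+m}.
\]
Put $q=|\bp|/(E+m)<1$. Then $|\xi|\le q$, $m/E=(1-q^2)/(1+q^2)$ and $\partial_\lambda\xi=-(m/E)\xi$. It follows that
\[
\partial_\lambda\varphi=-\frac{2m}{E}\operatorname{Im}\frac{\xi}{1+\xi},\qquad
\partial_\lambda^2\varphi=\frac{\bp^2}{E^2}\,\partial_\lambda\varphi+\frac{2m^2}{E^2}\operatorname{Im}\frac{\xi}{(1+\xi)^2}.
\]
The first imaginary part is at most $q/(1-q^2)$ in modulus, and the second at most $q/(1-q)^2$. Hence $|\partial_\lambda\varphi|\le1$ and $|\partial_\lambda^2\varphi|\le3$. Equation (\ref{general}) applies to $B_m=\mathcal D_mB$ with $b_1=j$ and $b_2=j^2+3j$. The proper-time law thus holds for the Wigner-rotated state $\mathcal D_MB$, again uniformly in the state, the boost and the time.

\section{Discussion and conclusions}

We have shown that the decay law seen by any inertial observer is the law at rest, averaged over the proper time between preparation and measurement, up to the error in Eq.~(\ref{main}). For a Breit--Wigner resonance this error is of order $\Gamma/M$, and no other function of the proper time achieves a better order.

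This separates two kinds of departure from the Einstein formula. Decay by boost and the transient of a velocity packet can be of order one, but they are accounted for by the distribution $W_t(\tau)$. What proper time cannot account for is bounded by $4\varepsilon$ in the spinless case, however the undecayed particle is prepared.

Since Eq.~(\ref{op}) holds in operator norm, it also covers mixed states and particles entangled with other systems. It can be iterated as well. For $n$ successive non-decay measurements by different inertial observers, the product of the operators $A$ differs from the product of their approximations by at most $2n\varepsilon$.

Three limitations should be noted. The bounds control absolute errors, so they do not describe the relative size of the late-time power tails studied in Refs.~\cite{urbanowski,giraldi}. The numerical constants are not claimed to be the best possible. Finally, we have used the standard undecayed subspace, in which the mass distribution does not depend on the momentum. Extending the result to other definitions of an undecayed state is a natural next step.

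\begin{thebibliography}{99}
\bibitem{bailey} J.~Bailey \emph{et al.}, Nature \textbf{268} (1977) 301.
\bibitem{stef96} E.~V.~Stefanovich, Int.\ J.\ Theor.\ Phys.\ \textbf{35} (1996) 2539.
\bibitem{khalfin} L.~A.~Khalfin, \emph{Quantum theory of unstable particles and relativity}, PDMI preprint 6/1997.
\bibitem{shirokov} M.~I.~Shirokov, Int.\ J.\ Theor.\ Phys.\ \textbf{43} (2004) 1541.
\bibitem{urbanowski} K.~Urbanowski, Phys.\ Lett.\ B \textbf{737} (2014) 346.
\bibitem{giacosa} F.~Giacosa, \emph{Decay law and time dilatation}, arXiv:1512.00232.
\bibitem{giraldi} F.~Giraldi, arXiv:1803.07709; arXiv:1902.05210.
\bibitem{ramirez} D.~F.~Ram\'irez Jim\'enez, A.~F.~Guerrero Parra, N.~G.~Kelkar and M.~Nowakowski, \emph{Quantum corrections to the decay law in flight}, arXiv:2405.03030.
\bibitem{exner} P.~Exner, Phys.\ Rev.\ D \textbf{28} (1983) 2621.
\bibitem{stef06} E.~V.~Stefanovich, arXiv:physics/0603043; arXiv:1801.01549.
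\bibitem{fleming11} G.~N.~Fleming, \emph{On the quantum deviations from Einstein dilation of unstable quanton decay evolution and lifetimes}, arXiv:1104.1815.
\bibitem{alavi} S.~A.~Alavi and C.~Giunti, Europhys.\ Lett.\ \textbf{109} (2015) 60001.
\bibitem{gg} L.~Gavassino and F.~Giacosa, \emph{Boosting unstable particles}, arXiv:2206.05125.
\bibitem{greenberger} D.~M.~Greenberger, \emph{Conceptual problems related to time and mass in quantum theory}, arXiv:1011.3709.
\bibitem{fleming09} G.~N.~Fleming, \emph{Observations on unstable quantons, hyperplane dependence and quantum fields}, arXiv:0903.1831.
\bibitem{wigner} E.~P.~Wigner, Ann.\ Math.\ \textbf{40} (1939) 149.
\end{thebibliography}
\end{document}
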